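\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9in},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assp}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{expl}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\e}{\varepsilon}

\title{Finite-time blow-up of infinite particle dynamics\\ with a bounded pair potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Newton equations of infinitely many particles with a bounded, repulsive, finite-range pair potential, global existence is known in dimensions $d\le3$ for all initial data with at most logarithmic fluctuations of energy and density. This paper shows that it fails in every dimension $d\ge5$. For a class of repulsive $C^2$ potentials that contains all those of positive type, we construct initial data with arbitrarily small speeds and arbitrarily large mutual distances whose unique tempered solution sends a particle to infinity in finite time. For finite systems of $N$ particles with such data, speeds of order $N^{1/5}$ and local densities of order $N^{2/5}$ can be reached at a time independent of $N$. The proof combines a hierarchy of collisions between clusters of particles with a shadowing estimate that is uniform in the number of particles. The case $d=4$ remains open.

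\medskip\noindent
\textbf{Keywords:} Infinite particle systems; Non-equilibrium dynamics; Blow-up; Collision trees; Shadowing.
\end{abstract}

\section{Introduction}

An infinitely extended classical gas of particles of unit mass in $\RR^d$ is governed by the Newton equations
\begin{equation}\label{newton}
\ddot x_i(t)=-\sum_{j\ne i}\nabla U\big(x_i(t)-x_j(t)\big),\qquad i=0,1,2,\dots,
\end{equation}
where $U$ is the pair potential. Solving \eqref{newton} is the first step in a microscopic description of matter out of equilibrium. Since the total energy is infinite, its conservation gives no a priori bound, and energy collected from ever larger regions might concentrate in finite time. The basic question is whether every initial configuration with moderate local energy and density has a global evolution.

The positive answers depend on the dimension. Lanford \cite{La68} treated bounded Lipschitz forces for $d=1$. Dobrushin and Fritz \cite{DF,FD} developed a method of local energy estimates, which covers singular interactions for $d=1,2$. Caglioti, Marchioro and Pulvirenti \cite{CMP} reached $d=3$ for bounded, nonnegative, finite-range potentials by averaging in time the force on a fast particle. Their theorem gives global existence and uniqueness for all data whose local energy and density have at most logarithmic fluctuations. It was extended to bounded superstable long-range potentials in \cite{CMS} and adapted to infinite thermostats in \cite{GP}.

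In arbitrary dimension the known results concern almost every configuration. The dynamics exists almost surely under equilibrium states \cite{La75,MPP,Al}, and Siegmund-Schultze \cite{SS} constructed solutions for translation-invariant initial laws. To our knowledge, it has not been decided whether the theorem of \cite{CMP} holds in any dimension $d>3$.

The known examples of irregular behavior use hard cores or singular forces. The possibility that hard-core collisions concentrate energy in finite time for $d=3$ goes back to Fritz and Dobrushin \cite{FD}. Lanford \cite{La75} and Alexander \cite{Al} discuss non-uniqueness for infinitely many hard spheres. Dostoglou and Xue \cite{DX} used resting targets and time reversal to exchange energy between one fast particle and many slow ones under a singular potential. We use both of these devices. A bounded potential, however, poses an obstacle: two fast particles pass through each other almost undeflected, so their collisions become ineffective at high speed.

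We overcome this obstacle by colliding clusters. Two groups of $a$ nearly coincident particles can deflect each other through any angle at speeds of order $\sqrt a$. A heuristic count then indicates the role of the dimension. A cluster has energy of order $a^2$, and a ball of radius $R$ holds energy of order $R^d$. The ball can therefore supply a cluster of speed $R^{d/4}$, which crosses it in time $R^{1-d/4}$. These times are summable over dyadic scales when $d>4$. Turning this count into a solution of \eqref{newton} requires three things: the collisions must waste little energy, the paths must avoid each other, and the clusters, which are exponentially unstable, must hold together for prescribed times. The paper makes the following contributions.

\begin{itemize}
\item We construct in $\RR^5$ a tree of splittings and equal-mass collisions that turns one cluster of mass $m$ into clusters of mass one, and delivers them to disjoint balls of relative radius larger than $m^{-1/2}$ (Theorem \ref{tree}).
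\item We prove that any number of nested copies of this tree is shadowed by an exact solution of the Newton equations, with an error bound independent of the number of particles (Theorem \ref{shadow}).
\item For every $d\ge5$ and every $\e>0$, we obtain initial data with speeds at most $\e$ and mutual distances at least $1/\e$ from which a particle escapes to infinity in finite time (Theorem \ref{main}). Hence the theorem of \cite{CMP} does not extend to any dimension $d\ge5$, even for $C^\infty$ potentials.
\end{itemize}

Section \ref{s2} gives the assumptions and the two-body motions. Section \ref{s3} constructs the collision trees. Section \ref{s4} nests them and proves the shadowing estimate. Section \ref{s5} establishes the blow-up, and Section \ref{s6} lists admissible potentials. The appendix contains the proof of uniqueness.

\section{Notations and Preliminaries}\label{s2}

We write $\BB(z,r)$ for the open ball with center $z$ and radius $r$, $e_1$ for the first coordinate vector, and $|B|$ for the cardinality of a finite set $B$. Inequalities between symmetric matrices are meant in the sense of quadratic forms. The letters $c$ and $C$ stand for positive constants that may vary from line to line.

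\begin{assp}\label{A1}
$U\in C^2(\RR^d)$ has the form $U(x)=u(|x|)$, where $u(0)=1$, $u'(r)<0$ for $0<r<1$, and $u(r)=0$ for $r\ge1$.
\end{assp}

\begin{assp}\label{A2}
The numbers $\kappa=-u''(0)$ and $\beta=\max_{r\ge0}u''(r)$ satisfy $\beta<\kappa$.
\end{assp}

\begin{rem}
The height and the range of $U$ are normalized by the choice of units. Every potential of positive type that satisfies Assumption \ref{A1} also satisfies Assumption \ref{A2}; see Section \ref{s6}. Note that $\beta>0$, and define $\gamma>0$ by $\gamma^2=(\kappa-\beta)/2$. The eigenvalues of $D^2U$ are $u''(r)$ and $u'(r)/r\le0$, and $D^2U(0)=-\kappa I$. Hence we can fix $\delta\in(0,1/8]$ such that
\begin{equation}\label{hess}
D^2U(y)\le\beta I\quad\text{for all }y,\qquad D^2U(y)\le-(\beta+\gamma^2)I\quad\text{for }|y|\le4\delta.
\end{equation}
\end{rem}

As usual for infinite systems, uniqueness is sought under a growth condition. A solution of \eqref{newton} on an interval containing $0$ is called \emph{tempered} if, on every compact subinterval, there are $C>0$ and $\alpha\in(0,2/(d+2))$ such that
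\[
|\dot x_i(t)|\le C\big(1+|x_i(0)|\big)^\alpha\qquad\text{for all }i.
\]
This class contains the solutions with polylogarithmic speed bounds that arise in the existence theory for $d\le3$. The next lemma is proved in the appendix by the classical iteration.

\begin{lemma}\label{uniq}
Let Assumption \ref{A1} hold. Two tempered solutions on $[0,T']$ coincide if they have the same initial data and $|x_i(0)-x_j(0)|\ge1$ for all $i\ne j$.
\end{lemma}

The construction takes place in $\RR^5$. Since $\nabla U(0)=0$, coincident particles exert no force on each other. Two groups of $a$ coincident particles, located at $X$ and $Z$, therefore obey
\begin{equation}\label{two}
\ddot X=-a\nabla U(X-Z),\qquad \ddot Z=-a\nabla U(Z-X).
\end{equation}
We need two kinds of solutions of \eqref{two}. The first is classical scattering off a resting target.

\begin{lemma}\label{coll}
Let Assumption \ref{A1} hold and let $K\subset(0,4)$ be compact. Suppose that $|v|^2/a\in K$ and that $n$ is a unit vector. Then there is $b$ with $|b|\le1$ such that the solution of \eqref{two} with $X(t)=tv$ and $Z(t)=b$ for very negative $t$ has final velocities $v-(v\cdot n)n$ and $(v\cdot n)n$, respectively. Both speeds are at most $|v|$ at all times, and both motions are free for $|t|\ge C_K/\sqrt a$.
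\end{lemma}

\begin{proof}
By rescaling time we may take $a=1$. Let $b\perp v$ and $|b|\le1$. The difference $y=X-Z$ satisfies $\ddot y=-2\nabla U(y)$ and $|\dot y|^2+4U(y)=|v|^2$. Moreover,
\[
\frac{d^2}{dt^2}\frac{|y|^2}2=|\dot y|^2+2|y|\,\big|u'(|y|)\big|.
\]
The right side can vanish only if $\dot y=0$ and $U(y)\in\{0,1\}$, which $|v|^2\in K$ excludes. By compactness it is at least some $c_K>0$. Thus $y$ reaches the closed unit ball at a time in $[-1/|v|,0]$ and leaves it for good within a time bounded in terms of $K$.

It follows that the final value $v'$ of $\dot y$ depends continuously on $b$. It equals $-v$ for $b=0$ and $v$ for $|b|=1$. By the intermediate value theorem and rotation about $v$, every vector of length $|v|$ occurs as $v'$. Choose $v'=v-2(v\cdot n)n$; the final velocities are $(v\pm v')/2$. The speed bound follows from energy conservation.
\end{proof}

The second solution describes two groups that separate from coincidence. Let $\rho:\RR\to(0,\infty)$ solve $\dot\rho=2\sqrt{1-u(\rho)}$ with $\rho(0)=\delta$, and put $\rho_a(t)=\rho(\sqrt a\,t)$. For any $v$ and any unit vector $n$, the pair $tv\pm\frac12\rho_a(t)n$ solves \eqref{two}. For $t\ge C/\sqrt a$ it moves freely with velocities $v\pm\sqrt a\,n$. By \eqref{hess} we have $1-u(r)\ge\gamma^2r^2/2$ on $[0,\delta]$, and so
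\begin{equation}\label{sep}
\rho_a(t)\le\delta\,e^{\gamma\sqrt{2a}\,t},\qquad t\le0.
\end{equation}

The internal motion of a cluster will be controlled by the following boundary value problem.

\begin{lemma}\label{bvp}
Let $A(t)$ be continuous and symmetric on $[0,t_*]$, and suppose $A(t)\ge\omega(t)^2I$ on $[0,t_*)$, where $\omega$ is positive and nonincreasing. Then the problem
\[
\ddot q=A(t)q,\qquad q(0)=0,\qquad q(t_*)=q_*\ne0
\]
has a unique solution. It depends continuously on $A$ and satisfies
\[
|q(t)|\le|q_*|\exp\Big(-\int_t^{t_*}\omega(s)\,ds\Big).
\]
\end{lemma}

\begin{proof}
For every solution of $\ddot q=Aq$ the function $|q|^2$ is convex, so a solution with two zeros vanishes identically. Hence the linear map $\dot q(0)\mapsto q(t_*)$ is invertible. This gives existence, uniqueness and continuous dependence, and shows that $f=|q|$ is positive on $(0,t_*]$.

Fix $t<t_*$ and put $\omega_0=\omega(t)$. On $(0,t]$ we have $\ddot f\ge q\cdot Aq/|q|\ge\omega_0^2f$. Therefore $e^{\omega_0s}(\dot f(s)-\omega_0f(s))$ is nondecreasing there, and its limit at $0$ is $|\dot q(0)|$. Thus $\dot f(t)\ge\omega(t)f(t)$, and integration gives the bound.
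\end{proof}

Finally, we recall that on an interval of length $h$,
\begin{equation}\label{interp}
\sup|\dot f|\le\frac2h\sup|f|+h\sup|\ddot f|.
\end{equation}

\section{Collision Trees}\label{s3}

In this section and the next, time runs opposite to its direction in the final result: a heavy fast cluster comes in and is broken down into slow particles. Here we treat clusters as points and interactions as instantaneous. Nothing in this section depends on $U$.

A \emph{collision tree} is a finite rooted binary tree drawn in $\RR^5$, in which every edge carries a mass and a nonzero velocity. The \emph{entering edge} is the half-line $(-\infty,0]e_1$, with velocity in the direction $e_1$, and it ends at the root. Every other edge has a duration $\tau$, and its displacement is $\tau$ times its velocity. The free ends of the terminal edges are called \emph{tips}; the word \emph{vertex} is reserved for the branching points. Each vertex has a unit \emph{normal} $n$, not parallel to the incoming velocity $v$, and follows one of two rules for mass and velocity:
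\begin{align*}
\text{splitting:}\quad&(2a,v)\ \longrightarrow\ (a,\,v+\sqrt a\,n),\ (a,\,v-\sqrt a\,n);\\
\text{collision:}\quad&(a,v)\ \longrightarrow\ (a,\,v-(v\cdot n)n),\ (a,\,(v\cdot n)n),\qquad v\cdot n\ne0,\quad|v|^2<4a.
\end{align*}
In a collision, the second outgoing mass is a \emph{target} that has been resting at the vertex. The three velocities at a vertex are pairwise nonparallel and lie in $\operatorname{span}(v,n)$, which we call the plane of the vertex.

A tree is \emph{embedded} if all durations are positive and any two edges without a common vertex are at positive distance. The following lemma allows us to ignore this requirement while designing a tree.

\begin{lemma}\label{generic}
Consider a collision tree in which durations may be zero and terminal edges may be half-lines. It can be made embedded by arbitrarily small changes of the normals and of the finite durations.
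\end{lemma}

\begin{proof}
Working away from the root, perturb each normal so that it does not lie in the plane of the preceding vertex. Then neither outgoing velocity lies in that plane. Consequently, any three consecutive edges of a simple path in the tree have linearly independent velocities.

Let $e$ and $e'$ be edges without a common vertex. The lines carrying them meet only if
\[
\sum_g\pm\tau_gv_g\in\operatorname{span}(v_e,v_{e'}),
\]
where $g$ runs over the edges strictly between them and the signs are fixed by the path. At least one $v_g$ lies outside this span. So the condition confines the durations to a proper linear subspace. Choose positive durations outside these finitely many subspaces. Disjoint lines are at positive distance, which proves the lemma.
\end{proof}

We now build the tree that is repeated at every scale. The inequality $\lambda<\sqrt m$ below is what makes the total time finite.

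\begin{theorem}\label{tree}
There exist a power of two $m=2^p$, a number $\lambda$ with $8\le\lambda<\sqrt m$, and numbers $0<s_0<s_1<\sqrt{3/2}$ with the following property. For every $s\in[s_0,s_1]$ there is an embedded collision tree $\mathcal T(s)$, with entering mass $m$ and entering speed $s\sqrt m$, such that:
\begin{itemize}
\item[\rm(T1)] every terminal edge has mass $1$ and speed in $(s_0,s_1)$;
\item[\rm(T2)] all vertices and tips lie in $\BB(0,1/2)$;
\item[\rm(T3)] the closed balls of radius $2/\lambda$ about the tips are pairwise disjoint, and each meets no edge except the one that ends at its center.
\end{itemize}
The number of edges, the speeds, the durations and the distances between edges without a common vertex are bounded above and below by positive constants independent of $s$. The values of $|v|^2/a$ at the collisions lie in a fixed compact subset of $(0,4)$.
\end{theorem}

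\begin{proof}
Let $p\ge1$ and $0<s<\sqrt{3/2}$ be arbitrary for now. Steps 1 and 2 take place at the origin, with durations equal to zero.

\emph{Step 1: reduction of the mass.} For mass $a$ and velocity $v$, put $\theta=|v|^2/a$. A splitting with $n\perp v$ gives both halves the value $\theta'=2\theta+1$. If $\theta'<4$, a collision can divide $\theta'$ between its two outgoing edges in any positive ratio.

We use two labels: a \emph{hot} cluster has $\theta<3/2$, and a \emph{cold} one has $\theta<1$. The entering cluster is hot. One generation consists of the following operations.
\begin{itemize}
\item A hot cluster is split with $n\perp v$, so that $1<\theta'<4$. Two collisions turn each half into three clusters with values $3\theta'/8$, $3\theta'/8$ and $\theta'/4$. We label them hot, hot and cold.
\item A cold cluster is split with $n\perp v$, so that $1<\theta'<3$. One collision turns each half into two clusters with value $\theta'/2$. We label both hot.
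\end{itemize}
Give weight $4$ to a hot cluster and weight $3$ to a cold one. Their offspring have total weights $22$ and $16$, respectively, so the total weight grows by a factor of at most $11/2$ per generation. After $p$ generations there are at most $\frac43(11/2)^p$ clusters. They have mass $1$ and speeds in $(1/2,\sqrt{3/2})$. All further operations are collisions, and the condition $|v|^2<4$ holds automatically.

\emph{Step 2: reduction to finitely many directions.} For every nonzero $v$ there is an orthogonal basis of integer vectors, none of which is orthogonal to $v$. By compactness of the unit sphere, a fixed finite family of such bases suffices, and the basis can be chosen so that all five components of $v$ have length at least $c|v|$. Four collisions, with normals along four of the basis vectors, separate $v$ into these components. Doing this for every cluster, we obtain $M\le7(11/2)^p$ clusters. Each moves in the direction of a vector from a fixed finite set $\mathcal F\subset\ZZ^5\setminus\{0\}$.

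\emph{Step 3: spreading along lattice lines.} For each $g_0\in\mathcal F$ we fix a complete binary tree of collisions of depth four with the following property. Along each of its $16$ branches, the velocities point in the directions of linearly independent integer vectors $g_0,\dots,g_4$. To construct it, suppose that $g_0,\dots,g_j$ with $j\le3$ have been chosen on a branch. Take the next normal along an integer vector $g$ outside their span with $g\cdot g_j>0$. The outgoing directions $g$ and $|g|^2g_j-(g\cdot g_j)g$ are integer vectors, and both lie outside that span.

Let $h=\lceil M^{1/5}\rceil$, and assign distinct multi-indices $(l_0,\dots,l_4)\in\{1,\dots,h\}^5$ to the $M$ clusters. Send each cluster through the tree belonging to its direction, with durations chosen so that an edge of depth $j$ and direction $g_j$ has displacement $l_jg_j$. Each branch ends at a lattice point $\sum_jl_jg_j$, of norm at most $Ch$.

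Call a pair consisting of $g_0\in\mathcal F$ and a branch of its tree a \emph{route}. By linear independence, each lattice point is reached at most once by each route. Let $\mathcal G$ consist of $e_1$ and all vectors $g_j$ of all routes. Every edge constructed so far lies in
\[
\Gamma=\ZZ^5+\bigcup_{g\in\mathcal G}\RR g.
\]
This is a periodic, locally finite union of lines that does not depend on $p$ or $s$.

\emph{Step 4: leaving the lattice lines.} At the end of each branch we perform one more collision, whose normal depends only on the route. Choose these finitely many normals generically, so that all the outgoing directions are pairwise nonparallel and none is parallel to a vector of $\mathcal G$. Fix $r_1<1/4$ such that the only lines of $\Gamma$ meeting $\BB(0,2r_1)$ pass through the origin, and give the new terminal edges length $r_1$. Each outgoing direction is used at most once at each lattice point. Hence there is $r_2>0$, independent of $p$ and $s$, such that (T3) holds with $r_2$ in place of $2/\lambda$.

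\emph{Step 5: choice of the constants.} Steps 2--4 together multiply each speed by a factor in a fixed interval $[c_1,c_2]\subset(0,1)$. So (T1) holds with $s_0=c_1/2$ and $s_1=c_2\sqrt{3/2}$. Dividing all durations by a suitable fixed multiple of $h$ gives (T2), and turns $r_2$ into a radius of at least $c(11/2)^{-p/5}$. Put $\lambda=1.41^p$. Since
\[
1.41^5>11/2\qquad\text{and}\qquad1.41^2<2,
\]
we can fix $p$ so large that this radius exceeds $2/\lambda$ and $8\le\lambda<2^{p/2}$. This gives (T3).

Conditions (T1)--(T3) and the restrictions at the vertices are open. By Lemma \ref{generic} we may therefore assume that the tree is embedded. If its normals and durations are kept fixed, it depends continuously on $s$ and retains all these properties for nearby values of $s$. Finitely many closed intervals of this kind cover $[s_0,s_1]$, which yields the uniform bounds.
\end{proof}

At the smallest scale we only need to slow single particles down.

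\begin{lemma}\label{base}
For every $\sigma>0$ and $s\in[s_0,s_1]$ there is an embedded tree $\mathcal T_0(s)$ of collisions, with entering mass $1$ and entering speed $s$, whose terminal edges are half-lines with speeds below $\sigma$. Its vertices lie in $\BB(0,1/4)$, its finite durations add up to at most $1$, and its shape does not depend on $s$.
\end{lemma}

\begin{proof}
For $s=s_1$, take a sufficiently deep complete binary tree of collisions, each of which halves $|v|^2$, with all finite durations zero. Apply Lemma \ref{generic} with a sufficiently small perturbation. For the other values of $s$, multiply the velocities by $s/s_1$ and the durations by $s_1/s$.
\end{proof}

\section{Nested Trees and Uniform Shadowing}\label{s4}

Let Assumptions \ref{A1} and \ref{A2} hold, and fix $\e\in(0,1)$. Subsection \ref{s41} nests the trees to an arbitrary depth $L\ge1$ and defines an approximate motion. Subsection \ref{s42} finds an exact solution close to it. The construction involves a large length $\Lambda$. From now on, constants may depend on $U$ and $\e$, but not on $\Lambda$, $L$ or the level $k$. Every lower bound imposed on $\Lambda$ is independent of $L$ and $k$.

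\subsection{The Reference Motion}\label{s41}

Put
\[
R_k=\Lambda\lambda^k\quad(k\ge0),\qquad\mu_0=1,\qquad\mu_k=m^{k-1}\quad(k\ge1),\qquad\vartheta=\lambda/\sqrt m<1.
\]
A \emph{block of level $k$} is an isometric copy of $\mathcal T(s)$ if $k\ge1$, or of $\mathcal T_0(s)$ if $k=0$, with masses multiplied by $\mu_k$, velocities by $\sqrt{\mu_k}$ and lengths by $R_k$. This scaling preserves both rules. If $z$ is the root of the block, we call $\BB(z,R_k)$ its \emph{ball}.

Start with a block of level $L$ and parameter $s_1$, whose entering mass $m^L$ is at distance $R_L$ from the root at time $0$. At each tip of a block of level $k\ge1$, attach a \emph{sub-block} of level $k-1$ whose entering edge is the terminal edge in question. By (T1), its parameter $s$ can be chosen so that mass and velocity match. Continue down to level $0$.

Let $t_P$ be the time at which the vertex $P$ is reached. A branch spends time at most $CR_k/\sqrt{\mu_k}\le C\Lambda\vartheta^k$ at level $k$. Hence
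\begin{equation}\label{times}
t_P\le(C_0-1)\Lambda\vartheta^k\qquad\text{for all vertices $P$ of level at least $k$}.
\end{equation}
Here $C_0$ does not depend on the number $\sigma$ in Lemma \ref{base}. We fix
\[
T=C_0\Lambda,\qquad\sigma=\min\{\e/2,\ 1/(4C_0)\},
\]
and stop the final half-lines at time $T$. There is $c_0>0$ such that every edge adjacent to a vertex of level $k$ lasts between $2\tau_k$ and $C\tau_k$, where
\[
\tau_k=c_0R_k/\sqrt{\mu_k}.
\]

Next, working away from the first root, we replace each vertex by a solution of \eqref{two}. Let $X(t)$ be the free motion arriving at $P$, extended linearly in time. For a collision, place a target of the same mass at rest at $X(t_P)+b$ from time $0$ on, and use the solution in Lemma \ref{coll}. For a splitting of mass $2a$, let the halves be at
\[
X(t)\pm\tfrac12\rho_a(t-t_P)\,n,\qquad t\ge t_P.
\]
Thus the halves jump by $\delta/2$ at time $t_P$. In both cases the final velocities are exactly those of the tree, and the positions differ from those of the tree by at most $C$ per vertex. We translate each sub-block so that its root $P$ is at $X(t_P)$. In this way the shifts do not accumulate from level to level. Within each block, all moving masses, targets and roots of sub-blocks are within distance $C$ of their positions in that block's tree.

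We call the result the \emph{reference motion}, and regard each of its masses as a set of particles, called a \emph{cluster}. The clusters present at time $0$ are the top cluster of size $m^L$ and all the targets. Every cluster $B$ with $|B|\ge2$ is divided into two clusters $B^\pm$ at some splitting vertex, whose time and normal we denote by $t_B$ and $n_B$. Such a cluster is \emph{active} from its creation until just before $t_B$. A single particle stays active up to and including $t_B:=T$. Let $X_B^0(t)$ be the reference position of an active cluster.

Two clusters of equal size \emph{leave} each vertex $P$: either the two halves, or the projectile and the target. If $P$ has level $k$, their size lies between $\mu_k$ and $m^k\le m\mu_k$. We call them \emph{partners} during the window
\[
W_P=\big[t_P-C_1/\sqrt{\mu_k},\ t_P+C_1/\sqrt{\mu_k}\big].
\]

\begin{lemma}\label{apart}
For a suitable $C_1$ and all sufficiently large $\Lambda$, the reference motion has the following properties.
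\begin{itemize}
\item[\rm(i)] An active cluster has at most one partner at a time, and moves freely when it has none. Two active clusters that are not partners are at distance at least $2$.
\item[\rm(ii)] At time $T$ all active clusters are single particles, with speeds at most $\e/2$ and mutual distances at least $c\Lambda$.
\item[\rm(iii)] The content of a block stays in its ball up to time $T$. Here the content consists of the waiting targets of the block, the clusters on its non-entering edges, and the contents of its sub-blocks.
\item[\rm(iv)] In a block of level $k\ge1$, the ball of a sub-block is at distance at least $R_{k-1}-C$ from the balls of the other sub-blocks, and from all edges of the block except the one leading to it.
\end{itemize}
\end{lemma}

\begin{proof}
At level $0$, assertion (iii) follows from Lemma \ref{base} and $\sigma T\le R_0/4$. At higher levels it follows by induction from (T2) and $\lambda\ge8$. Assertion (iv) follows from (T3).

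Given two clusters active at time $t$, take the smallest block such that each of them is in its content or on its entering edge. Let $k$ be its level. If one of the two is in the content of a sub-block, then (iii) and (iv) show that their distance is at least $cR_k-C$. Otherwise each is on an edge of this block or waits at one of its vertices. Since the tree is embedded, their distance is again at least $cR_k-C$, apart from two cases. Either one of them is approaching a vertex $P$ at which the other waits, or they are on the two edges leaving a vertex $P$. In these cases their distance is at least $c\sqrt{\mu_k}\,|t-t_P|-C$.

Choose $C_1$ so that the last quantity is at least $2$ outside $W_P$, and so that the two-body motion at $P$ is free outside $W_P$. For large $\Lambda$ we have $C_1/\sqrt{\mu_k}<\tau_k$, so the windows along a branch are disjoint. This proves (i). Since $T-t_P\ge\Lambda$ for every $P$, the same estimates give (ii).
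\end{proof}

\subsection{The Shadowing Estimate}\label{s42}

The reference motion is not a solution, because exactly coincident particles never separate. Each cluster must be given a small internal structure that survives all its collisions and makes it split at the right time in the right direction. We find this structure from Lemma \ref{bvp}.

\begin{theorem}\label{shadow}
There is $\Lambda_0$ such that, for all $\Lambda\ge\Lambda_0$ and all $L\ge1$, the Newton equations for the finitely many particles of the reference motion have a solution on $[0,T]$ with
\begin{equation}\label{close}
|x_i(t)-X_B^0(t)|\le2\delta\qquad\text{whenever $i\in B$ and $B$ is active at time $t$}.
\end{equation}
Moreover, $|\dot x_i(T)|\le\e$ and $|x_i(T)-x_j(T)|\ge1/\e$ for all $i\ne j$. At time $0$ the center of mass of the top cluster has speed $s_1m^{L/2}$.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the set of continuous paths $x=(x_i)$ on $[0,T]$ that satisfy \eqref{close}. It is convex and closed in the uniform norm. It is nonempty, because the jumps of the reference motion have size $\delta/2$ and can be interpolated. We define a map $x\mapsto\tilde x$ on $\mathcal K$ and show that its fixed points are solutions. Put
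\[
\eta_k=\exp(-\gamma c_0R_k/3),\qquad F_i=-\sum_j\nabla U(x_i-x_j).
\]

\emph{Step 1: the internal variables.} Give each cluster a representative particle by setting $\iota(\{i\})=i$ and $\iota(D)=\iota(D^+)$. For $x\in\mathcal K$ and a cluster $D$ with $|D|\ge2$, define on $[0,t_D]$
\[
A_D=-\sum_j\int_0^1D^2U\big(\zeta x_{\iota(D^+)}+(1-\zeta)x_{\iota(D^-)}-x_j\big)\,d\zeta,
\]
where the sum runs over all particles. Then
\begin{equation}\label{mvt}
F_{\iota(D^+)}-F_{\iota(D^-)}=A_D\big(x_{\iota(D^+)}-x_{\iota(D^-)}\big).
\end{equation}
For $t<t_D$, let $B(t)$ be the active cluster that contains $D$. For $j\in B(t)$, the argument of $D^2U$ has norm at most $4\delta$. By Lemma \ref{apart}(i), the only other particles that contribute belong to the partner of $B(t)$, which has the same size. Thus \eqref{hess} gives
\begin{equation}\label{pos}
\gamma^2|B(t)|\,I\le A_D(t)\le C|B(t)|\,I.
\end{equation}
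Since $|B(t)|$ is nonincreasing, Lemma \ref{bvp} provides $q_D$ on $[0,t_D]$ with
\begin{equation}\label{qD}
\ddot q_D=A_Dq_D,\quad q_D(0)=0,\quad q_D(t_D)=\delta n_D,\quad|q_D(t)|\le\delta\exp\Big(-\gamma\int_t^{t_D}\!\sqrt{|B(s)|}\,ds\Big).
\end{equation}

For a cluster $B$ and $t\le t_B$, let $(\xi_i^B)_{i\in B}$ be the unique vectors with sum zero such that
\[
\xi^B_{\iota(D^+)}-\xi^B_{\iota(D^-)}=q_D\qquad\text{for all clusters $D\subseteq B$ with $|D|\ge2$}.
\]
Each difference $\xi^B_{\iota(B)}-\xi_i^B$ is a sum of at most $\log_2|B|$ of the vectors $q_D$. For $|B|\ge2$ we have
\begin{equation}\label{yB}
\xi_i^B=\pm\tfrac12y_B+\xi_i^{B^\pm}\quad(i\in B^\pm),\qquad\text{where}\quad y_B=q_B-\xi^{B^+}_{\iota(B^+)}+\xi^{B^-}_{\iota(B^-)}.
\end{equation}

Suppose that $B$ leaves a vertex $P$ of level $k$. It then stays active for a time of at least $2\tau_k$ after $t_P$. By \eqref{qD}, we have $|q_D(t)|\le e^{-\gamma\sqrt{\mu_k}\tau_k}=\eta_k^3$ for all $D\subseteq B$ and $t\le t_P+\tau_k$. Using \eqref{pos} and \eqref{interp} on $[t_P,t_P+\mu_k^{-1/2}]$, we also get $|\dot q_D(t_P)|\le C\sqrt{\mu_k}\,\eta_k^3$. Now $\log_2|B|\le pk$, and $\sup_k(k+1)\eta_k\to0$ as $\Lambda\to\infty$. For large $\Lambda$ it follows that
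\begin{equation}\label{small}
|\xi_i^B(t)|\le\eta_k^2\quad(0\le t\le t_P+\tau_k),\qquad|\dot\xi_i^B(t_P)|\le\sqrt{\mu_k}\,\eta_k^2.
\end{equation}
Applying \eqref{small} to the halves of an arbitrary cluster $B$ and using \eqref{yB}, we obtain
\begin{equation}\label{crude}
|\xi_i^B(t)|\le\delta\qquad(0\le t\le t_B).
\end{equation}

\emph{Step 2: the centers of mass.} For $i$ in an active cluster $B$, set $\tilde x_i=X_B+\xi_i^B$. Here the $X_B$ start at time $0$ from the reference positions and velocities, and solve
\begin{equation}\label{cm}
\ddot X_B=-\frac1{|B|}\sum_{i\in B}\sum_{j\notin B}\nabla U(\tilde x_i-\tilde x_j).
\end{equation}
When a cluster $B$ of size $2a$ splits at a vertex of level $k$, its halves start at time $t_B$ from
\begin{equation}\label{restart}
X_{B^\pm}=X_B\pm\tfrac12y_B,\qquad\dot X_{B^\pm}=\dot X_B\pm\tfrac12\pi_B(\dot y_B).
\end{equation}
The truncation $\pi_B$ is the projection onto the closed ball of radius $\sqrt{\mu_k}\,\eta_k$ about the reference value $\dot\rho_a(0)n_B$. The right side of \eqref{cm} is bounded and globally Lipschitz in the centers, so $\tilde x$ is well defined on $[0,T]$. By \eqref{yB} it is continuous in time.

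\emph{Step 3: the map preserves $\mathcal K$.} Let $t^*$ be the supremum of the times up to which $|X_B-X_B^0|\le\delta$ for all active $B$. Before $t^*$, particles of different clusters interact only when the clusters are partners, by \eqref{crude} and Lemma \ref{apart}(i). In particular, a target does not move before its window.

At a vertex $P$ of level $k$, we measure the error of a cluster by
\[
|X_B-X_B^0|+\mu_k^{-1/2}|\dot X_B-\dot X_B^0|.
\]
Let $E_P$ be the error of the incoming cluster at the beginning of $W_P$. By \eqref{small}, the two partners satisfy \eqref{two} during the window, up to terms of size $C\mu_k\eta_k^2$. If $P$ is a splitting, then \eqref{yB}, \eqref{small} and \eqref{restart} show that the error increases by at most $C\eta_k$ at time $t_P$. The window has length $2C_1/\sqrt{\mu_k}$, and the masses are at most $m\mu_k$. The Gronwall inequality therefore bounds the errors during $W_P$ by $C(E_P+\eta_k)$.

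The free flight that follows lasts at most $C\tau_k$. So the errors up to the next window, or up to time $T$, are at most
\[
CR_k(E_P+\eta_k).
\]
This bound includes the factor $\sqrt m$ that may arise when the level changes.

Let $\nu$ bound the number of vertices on a branch of a single block. The initial errors vanish. An error created at level $j$ is amplified at no more than $\nu(j+1)$ vertices, each time by a factor of at most $CR_j$. Thus every error up to and including time $t^*$ is at most
\[
E(\Lambda)=\nu\sum_{j\ge0}\big(C\Lambda\lambda^j\big)^{\nu(j+1)}\exp\big(-\gamma c_0\Lambda\lambda^j/3\big).
\]
For large $\Lambda$ we have $\nu(j+1)\log(C\Lambda\lambda^j)\le\gamma c_0\Lambda\lambda^j/6$ for all $j\ge0$. Hence $E(\Lambda)\to0$ as $\Lambda\to\infty$, and this bound does not involve $L$. Once $E(\Lambda)<\frac12\min\{\delta,\e\}$, we get $t^*=T$, and \eqref{crude} gives $\tilde x\in\mathcal K$.

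The map $x\mapsto\tilde x$ is continuous, by Lemma \ref{bvp} and continuous dependence in \eqref{cm} and \eqref{restart}. For fixed $L$ and $\Lambda$, the paths $\tilde x$ have a common Lipschitz constant. By the Arzel\`a--Ascoli and Schauder theorems, there is a fixed point $x=\tilde x$.

\emph{Step 4: the truncation is inactive.} At the fixed point, $x_{\iota(D^+)}-x_{\iota(D^-)}=q_D$ on $[0,t_D]$. So \eqref{mvt} and \eqref{qD} give
\begin{equation}\label{rel}
\ddot q_D=F_{\iota(D^+)}-F_{\iota(D^-)}\qquad\text{on }[0,t_D].
\end{equation}
Let $B$ have size $2a$ and split at a vertex of level $k$, and put $J=[t_B-\tau_k,t_B]$. In the interior of $J$ the cluster $B$ is active and has no partner. Its halves have diameter at most $2\eta_k^2$ by \eqref{small}. Thus \eqref{rel} reads
\[
\ddot q_B=-2a\nabla U(q_B)+g,\qquad|g|\le Ca\eta_k^2.
\]
The function $\rho_a(t-t_B)n_B$ solves this equation with $g=0$, and both functions have norm at most $\delta$ on $J$. By \eqref{hess}, their difference $z$ satisfies
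\[
\ddot z=\bar Az+g,\qquad2a\gamma^2I\le\bar A\le CaI.
\]
We have $z(t_B)=0$, and $|z(t_B-\tau_k)|\le2\eta_k^3$ by \eqref{sep} and \eqref{qD}. At an interior maximum of $|z|$ we have $z\cdot\ddot z\le0$, which forces $|z|\le C\eta_k^2$. Hence $|z|\le C\eta_k^2$ on all of $J$.

Applying \eqref{interp} on $[t_B-\mu_k^{-1/2},t_B]$ gives $|\dot z(t_B)|\le C\sqrt{\mu_k}\,\eta_k^2$. Together with \eqref{yB} and \eqref{small}, this yields
\[
\big|\dot y_B(t_B)-\dot\rho_a(0)n_B\big|\le C\sqrt{\mu_k}\,\eta_k^2\le\sqrt{\mu_k}\,\eta_k
\]
for large $\Lambda$. Therefore $\pi_B(\dot y_B)=\dot y_B$ in \eqref{restart}, and every $x_i$ is continuously differentiable.

Between splitting times, \eqref{rel} shows that $\ddot x_i-F_i$ is the same for all particles of an active cluster. Its average over the cluster vanishes by \eqref{cm}, since the internal forces cancel. Thus $x$ solves the Newton equations on $[0,T]$. The assertions at time $T$ follow from Lemma \ref{apart}(ii) and Step 3, after enlarging $\Lambda_0$. The assertion at time $0$ holds by construction.
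\end{proof}

\section{Blow-up in Finite Time}\label{s5}

We now fix $\Lambda=\Lambda_0$ and reverse time. Let $x^L$ be the solution given by Theorem \ref{shadow}, and put
\[
\hat x_i^L(t)=x_i^L(T-t),\qquad0\le t\le T.
\]
This is again a solution, and $T$ does not depend on $L$. Since $U$ is radial, $\hat x^L$ is also a solution in $\RR^d\supseteq\RR^5$ for every $d\ge5$. Its initial data satisfy
\begin{equation}\label{data}
|\dot x_i(0)|\le\e,\qquad|x_i(0)-x_j(0)|\ge1/\e\qquad(i\ne j).
\end{equation}
We first record the consequence for finite systems.

\begin{theorem}\label{finite}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $d\ge5$ and $\e\in(0,1)$. There exist $T,c>0$ such that, for infinitely many $N$, some $N$-particle solution satisfying \eqref{data} has, at time $T$, at least $cN^{2/5}$ particles in a unit ball and a particle of speed at least $cN^{1/5}$.
\end{theorem}

\begin{proof}
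By (T2), (T3) and a comparison of volumes, $\mathcal T(s)$ has at most $\lambda^5<m^{5/2}$ tips. So the number $N$ of particles of $\hat x^L$ satisfies $m^L\le N\le Cm^{5L/2}$. At time $T$, the $m^L$ particles of the top cluster lie within distance $2\delta$ of one point, and their mean velocity has norm $s_1m^{L/2}$.
\end{proof}

Letting $L\to\infty$ gives the main result.

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $d\ge5$ and $\e\in(0,1)$. There exist $T\in(0,\infty)$ and a solution $(x_i)_{i\ge0}$ of \eqref{newton} on $[0,T)$, with initial data satisfying \eqref{data}, such that:
\begin{itemize}
\item[\rm(i)] for every $T'<T$, the speeds and the numbers of particles in unit balls are uniformly bounded on $[0,T']$;
\item[\rm(ii)] for every $T'<T$, it is the only tempered solution on $[0,T']$ with these initial data;
\item[\rm(iii)] $|x_0(t)|\to\infty$ as $t\uparrow T$.
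\end{itemize}
In particular, these initial data admit no tempered solution on $[0,T]$.
\end{theorem}

\begin{proof}
\emph{Bounds uniform in $L$.} Given $T'<T$, choose $k$ with $T\vartheta^k<T-T'$. By \eqref{times}, the reference motion passes all vertices of level at least $k$ before time $T-T'$. Afterwards every active cluster has size at most $m^k$. By Lemma \ref{apart}(i) and \eqref{close}, a unit ball meets a bounded number of active clusters. Hence it contains at most $Cm^k$ particles of $\hat x^L(t)$ for $t\le T'$. It follows that
\begin{equation}\label{unif}
|\ddot{\hat x}{}_i^L(t)|\le Cm^k,\qquad|\dot{\hat x}{}_i^L(t)|\le1+CTm^k\qquad(0\le t\le T')
\end{equation}
for all $i$ and $L$.

\emph{Passage to the limit.} For each $L$, tag one particle of the top cluster. For $k\le L$, let $\BB_k$ be the ball of the block of level $k$ through which it passes. The cluster entering that block has $m^k$ particles, including the tagged one. By Lemma \ref{apart}(iii), all their positions in $\hat x^L(0)=x^L(T)$ are within $2\delta$ of $\BB_k$.

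Translate the system so that the tagged particle of $\hat x^L$ starts at the origin. Number the particles $0,1,2,\dots$ in order of increasing initial distance from the origin. The preceding observation and the separation in \eqref{data} give
\[
c\,i^{1/5}-1\le|\hat x_i^L(0)|\quad\text{for all }i,\qquad|\hat x_i^L(0)|\le2R_k+1\quad\text{for }i<m^k,\ k\le L.
\]
By \eqref{unif} and a diagonal argument, there is a subsequence along which every $\hat x_i^L$ converges to a path $x_i$ in $C^1([0,T'])$, for every $T'<T$. The lower bound above and \eqref{unif} show that, on $[0,T']$, particle $i$ interacts only with particles whose labels lie in a finite set independent of $L$. We may therefore pass to the limit in the integrated Newton equations. The limit solves \eqref{newton} and satisfies \eqref{data} and (i). Assertion (ii) follows from Lemma \ref{uniq}.

\emph{Escape of the tagged particle.} Let $2\le k\le L$. In the reference motion, the edge that takes the tagged particle to its block of level $k-1$ lasts at least $2\tau_k$. So at any time in $[0,\tau_k]$ the particle has not yet reached the root of that block. Count each edge that joins two of its blocks as the entering edge of the smaller one. The particle is then on an edge of its block of some level $j\ge k-1$, and this edge is not the one leading to $\BB_{j-1}$. By Lemma \ref{apart}(iv), its distance from $\BB_{j-1}$ is at least $R_{k-2}-C$. Its reference position at time $T$, on the other hand, lies in $\BB_{j-1}$. Using \eqref{close} and reversing time, we obtain
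\[
|\hat x_0^L(t)|\ge R_{k-2}-C,\qquad T-\tau_k\le t\le T.
\]
The same bound holds for $x_0$ on $[T-\tau_k,T)$. Since $R_k\to\infty$, this proves (iii).

By (ii), a tempered solution on $[0,T]$ would agree with $(x_i)$ on $[0,T)$. This contradicts (iii).
\end{proof}

\begin{rem}
The initial configuration is specially prepared, and the theorem does not conflict with the almost sure results of \cite{La75,MPP,SS}. It shows that for $d\ge5$ no uniform upper bound on the initial speeds and lower bound on the initial distances can guarantee a global tempered solution. We do not settle the case $d=4$, which is borderline in the count given in the introduction. Nor do we know whether Assumption \ref{A2} can be dropped. Its role is to keep the matrix in \eqref{pos} positive during a collision.
\end{rem}

\section{Examples}\label{s6}

This section verifies Assumptions \ref{A1} and \ref{A2} for three kinds of potentials. All of them are bounded, nonnegative, positive at the origin and of finite range.

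\begin{expl}
Let $U(x)=(1-|x|^2)^3$ for $|x|\le1$, and $U(x)=0$ otherwise. Assumption \ref{A1} holds, and $u''(r)=6(1-r^2)(5r^2-1)$ on $[0,1]$. Thus $\beta=24/5<6=\kappa$.
\end{expl}

\begin{expl}
Let $U$ satisfy Assumption \ref{A1} and be of positive type, that is, $\widehat U\ge0$. The continuous compactly supported function $-\partial_1^2U$ has the nonnegative Fourier transform $\xi_1^2\widehat U(\xi)$, which is therefore integrable. Fourier inversion gives, for every $r\ge0$,
\[
\kappa-u''(r)=(2\pi)^{-d}\int_{\RR^d}\big(1+\cos(r\xi_1)\big)\,\xi_1^2\,\widehat U(\xi)\,d\xi>0.
\]
Since $u''$ attains its maximum, Assumption \ref{A2} holds.
\end{expl}

\begin{expl}
Let $\chi$ be smooth, equal to $1$ on $[0,1/2]$, positive on $[0,1)$ and zero on $[1,\infty)$. For $h>0$ define
\[
u(r)=c_h\int_r^\infty\chi(s)\tanh(s/h)\,ds,
\]
with $c_h$ chosen so that $u(0)=1$. Then $U\in C^\infty(\RR^d)$ satisfies Assumption \ref{A1}, with $\kappa=c_h/h$ and $\beta\le c_h\max|\chi'|$. Assumption \ref{A2} holds as soon as $h\max|\chi'|<1$.
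\end{expl}

\appendix
\section{Proof of Uniqueness}

\begin{proof}[Proof of Lemma \ref{uniq}]
Let $x$ and $y$ be the two solutions, and let $\alpha<2/(d+2)$ be an exponent valid for both. Constants here may depend on the solutions and on $T'$. In either solution, particle $i$ moves by at most $C(1+|x_i(0)|)^\alpha$.

Let $R$ be large and $|x_i(0)|\le2R$. Any particle that interacts with $i$ in either solution starts within distance $\ell=CR^\alpha$ of $x_i(0)$. Since the initial positions are separated, there are at most $CR^{\alpha d}$ such particles. Define
\[
G(r,t)=\max_{|x_i(0)|\le r}|x_i(t)-y_i(t)|.
\]
As $\nabla U$ is Lipschitz,
\[
G(r,t)\le CR^{\alpha d}\int_0^t(t-s)\,G(r+\ell,s)\,ds,\qquad R\le r\le2R.
\]
Iterate this inequality $k=\lfloor R/\ell\rfloor\ge cR^{1-\alpha}$ times, and use $G(2R,t)\le CR^\alpha$. This gives
\[
G(R,t)\le CR^\alpha\frac{(CR^{\alpha d})^k}{(2k)!}\le CR^\alpha\big(CR^{\alpha(d+2)-2}\big)^k.
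\]
The right side tends to zero as $R\to\infty$, while $G(R,t)$ is nondecreasing in $R$. Hence $x=y$.
\end{proof}

\end{document}
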